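# A short proof of the Aïssiou–Jakobson–Macià estimate for the Schrödinger flow on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïssiou, Jakobson and Macià proved that the space-time Fourier coefficients of $|e^{it\Delta}u|^2$ on $\mathbb T^d$ are bounded in $\ell^{d+1}$ by $C_d\|u\|_{L^2}^2$. We give a proof without cases, using one affine relation and the Cauchy–Schwarz inequality. It lowers $C_d^{d+1}$ from $2^d$ to $3$ for $d\ge2$. The same argument proves their regularity theorems for weak limits without the structure theory of semiclassical measures.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. For $u=\sum_k a_ke^{ik\cdot x}\in L^2(\mathbb T^d)$, put $\|u\|^2=\sum_k|a_k|^2$. Let $b_u(l,s)$, for $(l,s)\in\mathbb Z^d\times\mathbb Z$, be the Fourier coefficients of the density of the Schrödinger evolution:
$$|e^{it\Delta}u(x)|^2\sim\sum_{l,s}b_u(l,s)\,e^{i(l\cdot x+st)}.$$

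**Theorem 1.** *For every $d\ge1$ and every $u\in L^2(\mathbb T^d)$,*
$$\|b_u\|_{\ell^{d+1}(\mathbb Z^{d+1})}\le 3^{1/(d+1)}\,\|u\|^2 .$$

### Previous results

For $d=1$ this is Bourgain's $L^4$ estimate [B], which follows the method of Cooke [C] and Zygmund [Z]. For general $d$ it is the main theorem of Aïssiou, Jakobson and Macià [AJM, Theorem 1.1], whose proof gives $2^d$ in place of $3$. That proof builds on ideas of Jakobson [J] and is the only one I know of in the literature.

The same paper improves the exponent for weak limits of the densities of oscillating sequences [AJM, Theorems 1.2 and 3.1]. Those proofs use a density-matrix version of the estimate and the structure theorem for semiclassical measures of Anantharaman and Macià [AM].

For Laplace eigenfunctions the exponent $d+1$ can be lowered to $d$. This is due to [C, Z] for $d=2$, [J] for $d=3$, [JNT] for $d=4$, and Aïssiou [A] for $d\ge5$.

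### What is new

As in [AJM], we expand $|b_u|^{d+1}$ as a sum over tuples of points in a hyperplane, and split each term into two factors. The work in [AJM] lies in constructing a suitable splitting for each tuple. The authors sort the tuples by the dimension of their affine span and treat dimension zero separately. In each remaining tuple they select an affine basis, then translate the other points and reorder. They count the reorderings and recover the translation by an orthogonal projection.

Our observation is that no splitting has to be constructed, because **at least half of all splittings work, however degenerate the tuple is**. Averaging over splittings removes the sorting by dimension, the bases, the reorderings and the projections. Section 2 contains the whole proof.

The argument has three further benefits.

- The constant in Theorem 1 tends to $1$ as $d\to\infty$. This is asymptotically optimal, since $b_u(0,0)=\|u\|^2$.
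- The theorems on weak limits follow directly, without density matrices or [AM] (Section 3).
- The eigenfunction estimate follows in a few lines in all dimensions, with constant $4^{1/d}$ (Section 4). Aïssiou's constant tends to $2$, and he suspected that a constant tending to $1$ was possible [A, end of Section 2].

None of the results cited above is used in the proofs.

## 2. Proof of Theorem 1

Assume $\|u\|=1$ and put $m=d+1$.

**Step 1: expand.** Since $e^{it\Delta}u=\sum_k a_ke^{i(k\cdot x-|k|^2t)}$, we have
$$b_u(l,s)=\sum_{k\in H_{l,s}}a_{k+l}\overline{a_k},\qquad H_{l,s}=\{k\in\mathbb Z^d:\ 2\,l\cdot k+|l|^2+s=0\}.\tag{1}$$
In particular $b_u(0,0)=1$, and $b_u(0,s)=0$ for $s\ne0$.

Call $(\mathbf k,l)$ a *prism* if $\mathbf k=(k_1,\dots,k_m)\in(\mathbb Z^d)^m$, $l\in\mathbb Z^d\setminus\{0\}$, and $l\cdot k_1=\dots=l\cdot k_m$. The $k_i$ need not be distinct. Give the prism the weight
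$$w(\mathbf k,l)=\prod_{i=1}^m|a_{k_i}|\,|a_{k_i+l}|.$$
A prism determines the value of $s$ for which $k_1,\dots,k_m\in H_{l,s}$. Taking $m$-th powers in (1) therefore gives
$$\sum_{l\ne0}\sum_s|b_u(l,s)|^m\le\sum_{\text{prisms}}w(\mathbf k,l).$$
It suffices to show that the right side is at most $2$.

**Step 2: split.** Put $A(\mathbf k)=\prod_i|a_{k_i}|$, so that $\sum_{\mathbf k\in(\mathbb Z^d)^m}A(\mathbf k)^2=1$. For $\varepsilon\in\{0,1\}^m$, write $\bar\varepsilon=(1-\varepsilon_i)_i$ and $\mathbf k+\varepsilon l=(k_i+\varepsilon_il)_i$. For every $\varepsilon$,
$$w(\mathbf k,l)=A(\mathbf k+\varepsilon l)\,A(\mathbf k+\bar\varepsilon l).\tag{2}$$

The $d+1$ points $k_i$ of a prism lie in a hyperplane of $\mathbb R^d$, so they are affinely dependent. For each prism, fix a nonzero $c\in\mathbb R^m$ with
$$\sum_i c_i=0,\qquad \sum_i c_ik_i=0.$$
Call $\varepsilon$ *good* for the prism if $c\cdot\varepsilon\ne0$.

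At least half of all $\varepsilon$ are good. Indeed, fix $i$ with $c_i\neq0$; flipping $\varepsilon_i$ changes $c\cdot\varepsilon$, so at most one of the two values is zero. Also, $\varepsilon$ is good if and only if $\bar\varepsilon$ is good, because $c\cdot\bar\varepsilon=-c\cdot\varepsilon$.

**Step 3: for fixed $\varepsilon$, the map $(\mathbf k,l)\mapsto\mathbf k+\varepsilon l$ is injective on the prisms for which $\varepsilon$ is good.** Suppose that two such prisms satisfy
$$k_i+\varepsilon_il=k_i'+\varepsilon_il'\qquad(1\le i\le m).$$
Let $c$ be the vector attached to the first prism. Take the scalar product of the $i$-th equation with $c_il'$, and sum over $i$. The terms in $k_i$ cancel because
$$l'\cdot\sum_i c_ik_i=0.\tag{3}$$
The terms in $k_i'$ cancel because $l'\cdot k_i'$ does not depend on $i$ and $\sum_i c_i=0$. What remains is
$$(c\cdot\varepsilon)\,(l\cdot l')=(c\cdot\varepsilon)\,|l'|^2.$$
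Thus $l\cdot l'=|l'|^2$. Exchanging the two prisms gives $l\cdot l'=|l|^2$. Hence $|l-l'|^2=0$, so $l=l'$ and $\mathbf k=\mathbf k'$.

**Step 4: average.** Fix $\varepsilon$. Apply Cauchy–Schwarz to (2), and use Step 3 for both $\varepsilon$ and $\bar\varepsilon$:
$$\sum_{\substack{\text{prisms for which}\\ \varepsilon\text{ is good}}}w(\mathbf k,l)\ \le\ \sum_{\mathbf j\in(\mathbb Z^d)^m}A(\mathbf j)^2=1.$$
Add these inequalities over all $2^m$ values of $\varepsilon$. Each prism is counted at least $2^{m-1}$ times, so the total weight of all prisms is at most $2$. ∎

*Remark.* The two constant vectors $\varepsilon$ are never good, so only $2^m-2$ inequalities need to be added. This replaces $3$ by $3-2^{1-d}$ in Theorem 1. For $d=1$ the resulting value $2$ is optimal, because then $\sum|b_u|^2=2-\sum_k|a_k|^4$ when $\|u\|=1$.

## 3. Weak limits

Prisms and their weights make sense for any $m\ge1$; we then speak of *$m$-prisms*. In Section 2, the equality $m=d+1$ was used only to find $c$, and the relation $\sum c_ik_i=0$ was used only through (3). Steps 2–4 therefore prove the following statement.

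**Lemma 2.** *Let $\|u\|\le1$ and let $\mathcal P$ be a set of $m$-prisms. Suppose that each $(\mathbf k,l)\in\mathcal P$ is assigned a nonzero $c\in\mathbb R^m$ with $\sum c_i=0$, such that (3) holds whenever $(\mathbf k',l')\in\mathcal P$ and $\mathbf k+\varepsilon l=\mathbf k'+\varepsilon l'$ for some $\varepsilon\in\{0,1\}^m$. Then $\mathcal P$ has total weight at most $2$.*

*In particular, the $m$-prisms with $k_1,\dots,k_m$ affinely dependent have total weight at most $2$.*

A *rational flat of codimension $m$* is a set
$$L=\{\xi\in\mathbb R^d:\ q_1\cdot\xi=p_1,\ \dots,\ q_m\cdot\xi=p_m\},$$
where $q_1,\dots,q_m\in\mathbb Z^d$ are linearly independent and $p_1,\dots,p_m\in\mathbb Z$.

**Theorem 3.** *Let $1\le m\le d$ and $\|u_n\|\le1$. Suppose that, for every rational flat $L$ of codimension $m$,*
$$\sum_{k\in L\cap\mathbb Z^d}|\widehat{u_n}(k)|^2\longrightarrow0\qquad(n\to\infty).\tag{4}$$
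*Then every weak-$\ast$ accumulation point $\nu$ of $|e^{it\Delta}u_n|^2$ satisfies $\sum_{l,s}|\widehat\nu(l,s)|^m\le3$.*

**Proof.** Pass to a subsequence along which $b_{u_n}(l,s)\to\widehat\nu(l,s)$ for all $(l,s)$. The terms with $l=0$ contribute at most $1$. It therefore suffices to fix $N\ge1$ and bound by $2$ the sum over the finite set
$$V=\{(l,s)\in\mathbb Z^d\times\mathbb Z:\ 0<|l|\le N,\ |s|\le N^2\}.$$
Note that $|l\cdot k|\le N^2$ whenever $(l,s)\in V$ and $k\in H_{l,s}$. Define
$$W(k)=\operatorname{span}_{\mathbb R}\{q\in\mathbb Z^d:\ |q|\le N,\ |q\cdot k|\le3N^2\},\qquad Z=\{k\in\mathbb Z^d:\ \dim W(k)\ge m\}.$$

There are finitely many choices for the vectors $q$ and the integers $q\cdot k$ in this definition. So $Z$ is covered by finitely many rational flats of codimension $m$. Let $b_n^*(l,s)$ be the sum (1) for $u_n$, with the terms $k\in Z$ deleted. By Cauchy–Schwarz and (4),
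$$|b_{u_n}(l,s)-b_n^*(l,s)|^2\le\sum_{k\in Z}|\widehat{u_n}(k)|^2\longrightarrow0.\tag{5}$$

As in Step 1, $\sum_V|b_n^*|^m$ is at most the total weight, computed for $u_n$, of the set $\mathcal P$ of $m$-prisms satisfying
$$|l|\le N,\qquad |l\cdot k_1|\le N^2,\qquad k_1\notin Z.$$

We check that Lemma 2 applies to $\mathcal P$. For $(\mathbf k,l)\in\mathcal P$ we have $0\ne l\in W(k_1)$ and $\dim W(k_1)\le m-1$. (So $\mathcal P$ is empty if $m=1$.) The orthogonal projections of $k_1,\dots,k_m$ onto $W(k_1)$ all have the same scalar product with $l$. They thus lie in an affine space of dimension at most $m-2$, and are affinely dependent. This gives $c\ne0$ with
$$\sum_i c_i=0,\qquad \sum_i c_ik_i\perp W(k_1).$$
If $(\mathbf k',l')\in\mathcal P$ and $\mathbf k+\varepsilon l=\mathbf k'+\varepsilon l'$, then
$$|l'\cdot k_1|\le|l'\cdot k_1'|+|l'|\,|l'-l|\le3N^2.$$
Hence $l'\in W(k_1)$, and (3) holds.

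Lemma 2 now gives $\sum_V|b_n^*|^m\le2$. Letting $n\to\infty$ and using (5), we obtain $\sum_V|\widehat\nu|^m\le2$. ∎

### The limit theorems of [AJM]

It remains to check that the hypotheses in [AJM] imply (4). They concern a bounded sequence, which we may normalise so that $\|u_n\|\le1$, and positive scales $h_n\to0$. Put
$$\sigma_n=\sum_k|\widehat{u_n}(k)|^2\,\delta_{h_nk}.$$

**Theorem 1.2 of [AJM]** asserts that $\widehat\nu\in\ell^d$ under a condition (S), which includes
$$\lim_{\delta\to0}\limsup_{n\to\infty}\sigma_n(\{|\xi|<\delta\})=0.$$
This forces $\widehat{u_n}(k)\to0$ for each fixed $k$. Flats of codimension $d$ are points, so (4) holds with $m=d$. In fact, weak convergence of $u_n$ to $0$ is enough.

**Theorem 3.1 of [AJM]** asserts that $\widehat\nu\in\ell^{m}$, with $m=d+1-r$, under a condition $(\mathrm S_r)$. That condition is phrased using the Wigner distributions of $u_n$. It involves only their frequency marginals, which are the measures $\sigma_n$ up to normalisation. It says that

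1. $\lim_{R\to\infty}\limsup_n\sigma_n(\{|\xi|>R\})=0$;
2. every vague limit point of $(\sigma_n)$ gives zero mass to the set of those $\xi$ that are orthogonal to $m$ linearly independent integer vectors.

Let $L$ be a rational flat of codimension $m$, and let $F$ be the parallel linear subspace. Every subsequence has a further subsequence along which $\sigma_n$ converges vaguely to some $\sigma$. By condition 2, $\sigma(F)=0$. Consider the compact set
$$K=\{\xi:\ |\xi|\le R,\ \operatorname{dist}(\xi,F)\le\delta\}.$$
For large $n$ it contains $h_nL\cap\{|\xi|\le R\}$. Along the subsequence, therefore,
$$\limsup_n\sigma_n(h_nL)\le\sigma(K)+\limsup_n\sigma_n(\{|\xi|>R\}).$$
Letting $\delta\to0$ and then $R\to\infty$ shows that the left side is zero. Hence $\sigma_n(h_nL)\to0$ along the whole sequence, which is (4).

## 4. Eigenfunctions and density matrices

**Corollary 4.** *For every $u\in L^2(\mathbb T^d)$,*
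$$\sum_{l\in\mathbb Z^d}|b_u(l,0)|^d\le4\|u\|^{2d}.$$
*In particular, if $u$ is a Laplace eigenfunction, the Fourier coefficients of $|u|^2$ have $\ell^d$ norm at most $4^{1/d}\|u\|^2$.*

**Proof.** Let $\|u\|=1$. The term $l=0$ equals $1$. The rest of the sum is at most the total weight of the $d$-prisms with $2\,l\cdot k_i=-|l|^2$ for all $i$. By Lemma 2, those with affinely dependent $k_i$ contribute at most $2$.

If the $k_i$ are affinely independent, they span the hyperplane $\{2\,l\cdot\xi=-|l|^2\}$, whose closest point to the origin is $-l/2$. Likewise, the points $k_i+l$ span a hyperplane whose closest point to the origin is $l/2$. So each of the tuples $(k_i)_i$ and $(k_i+l)_i$ determines the prism. By (2) with $\varepsilon=0$ and Cauchy–Schwarz, these prisms contribute at most $1$.

For an eigenfunction, $|e^{it\Delta}u|^2=|u|^2$, which gives the last assertion. ∎

The density-matrix estimate [AJM, Theorem 2.2] also follows. Suppose that $\widehat u$ is supported in a subgroup $\Lambda\subset\mathbb Z^d$ of rank $r\ge1$. In an $(r+1)$-prism of nonzero weight, $l$ and all the $k_i$ belong to $\Lambda$. The $k_i$ then lie in a hyperplane of $\operatorname{span}_{\mathbb R}\Lambda$, so they are affinely dependent. Step 1 and Lemma 2 give
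$$\|b_u\|_{\ell^{r+1}}\le3^{1/(r+1)}\|u\|^2.$$
Now let $\rho=\sum_n\lambda_n\,u_n\otimes\overline{u_n}$, where the $\lambda_n\ge0$ are summable and the $u_n$ are unit vectors with Fourier support in $\Lambda$. Then $b_\rho=\sum_n\lambda_nb_{u_n}$, and the triangle inequality gives $\|b_\rho\|_{\ell^{r+1}}\le3^{1/(r+1)}\operatorname{Tr}\rho$.

## References

[A] T. Aïssiou, *Semiclassical limits of eigenfunctions on flat $n$-dimensional tori*, Canad. Math. Bull. 56 (2013), 3–12; arXiv:1110.0871.

[AJM] T. Aïssiou, D. Jakobson and F. Macià, *Uniform estimates for the solutions of the Schrödinger equation on the torus and regularity of semiclassical measures*, Math. Res. Lett. 19 (2012), 589–599; arXiv:1110.6521. Theorem numbers refer to the arXiv version.

[AM] N. Anantharaman and F. Macià, *Semiclassical measures for the Schrödinger equation on the torus*, J. Eur. Math. Soc. 16 (2014), 1253–1288.

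[B] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schrödinger equations*, Geom. Funct. Anal. 3 (1993), 107–156.

[C] R. Cooke, *A Cantor–Lebesgue theorem in two dimensions*, Proc. Amer. Math. Soc. 30 (1971), 547–550.

[J] D. Jakobson, *Quantum limits on flat tori*, Ann. of Math. 145 (1997), 235–266.

[JNT] D. Jakobson, N. Nadirashvili and J. Toth, *Geometric properties of eigenfunctions*, Russian Math. Surveys 56 (2001), 1085–1105.

[Z] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
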